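\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\SL}{{\rm SL}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\hyp}{\mathbb H}
\newcommand{\bs}{\backslash}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Selberg's theorem for geometrically infinite groups]{Selberg's $3/16$ Theorem and Affine Sieve for Geometrically Infinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Selberg \cite{Se} proved that the first eigenvalue of every congruence cover of the modular surface is at least $3/16$. Following work of Gamburd \cite{Ga}, Bourgain, Gamburd and Sarnak \cite{BGS2} obtained a uniform gap for finitely generated subgroups of infinite index, and deduced sharp bounds in the affine sieve. Their results have since been strengthened \cite{OW, MOW, CM} and carried to higher dimensions \cite{MO, Sa}. All of this work assumes geometric finiteness. We prove the spectral gap and the sieve bounds for a large class of geometrically infinite groups, which includes every non-central normal subgroup of $\SL_2(\Z)$.

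Let $\Gamma$ be a finitely generated non-elementary subgroup of $\SL_2(\Z)$. A subgroup $\Lambda\le\Gamma$ is \emph{confined} in $\Gamma$ if there is a finite set $\cF\subset\Gamma\setminus\{\pm I\}$ which meets $g^{-1}\Lambda g$ for every $g\in\Gamma$. Examples are $\Gamma$ itself, its non-central normal subgroups, and (for $\Gamma=\SL_2(\Z)$) any subgroup for which all rational points are cusps of bounded width. Write $\|\gamma\|$ for the Euclidean norm of a matrix and
$$N_\Lambda(T)=|\{\gamma\in\Lambda:\|\gamma\|\le T\}|.$$
Let $\delta=\delta(\Lambda)$ be the critical exponent. For every non-elementary $\Lambda$ we have $\delta>0$ and, by Roblin \cite{Ro},
\begin{equation}\label{roblin}
N_\Lambda(T)=T^{2\delta+o(1)}.
\end{equation}
No asymptotic formula for $N_\Lambda(T)$ is known in this generality. For normal $\Lambda$ the problem is akin to finding the return probabilities of a random walk on $\Gamma/\Lambda$, which can be any finitely generated group.

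Put $G_q=\SL_2(\Z/q\Z)$, $\Lambda(q)=\ker(\Lambda\to G_q)$ and $X(q)=\Lambda(q)\bs\hyp$. There are two cases to consider.

Suppose first that $\delta>\frac12$. This is automatic when $\Gamma$ has finite index in $\SL_2(\Z)$; see \cite{Ja} for normal subgroups and \cite{CGYZ} for confined ones. The spectrum of each $X(q)$ then begins at $\lambda_0=\delta(1-\delta)$ \cite{Su}. In general $\lambda_0$ is neither an eigenvalue nor isolated, so the right object is the new spectrum. For $q'\mid q$, let $\lambda(q,q')$ be the bottom of the spectrum of the Laplacian on the orthogonal complement of $L^2(X(q'))$ in $L^2(X(q))$.

\begin{theorem}\label{tgap}
Let $\Lambda$ be confined in $\Gamma$, with $\delta>\frac12$. There are $q_0\ge1$ and $\eps>0$, depending only on $\Gamma$, $\cF$ and $\delta$, such that
$$\lambda(q,q_0)\ge\lambda_0+\eps\quad\text{if } q_0\mid q,\qquad \lambda(q,1)\ge\lambda_0+\eps\quad\text{if }(q,q_0)=1.$$
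If $\Lambda$ is normal in $\Gamma$, the second inequality holds for all $q$, with $\eps=\eps(\Lambda)$.
\end{theorem}

In particular, one $\eps$ serves for all subgroups of finite index in $\SL_2(\Z)$ whose cusp widths are below a given bound, however small their own first eigenvalues may be.

Theorem \ref{tgap} follows from the expansion theorem of Bourgain and Varj\'u \cite{BV} and the next result, which replaces Theorem 1.2 of \cite{BGS2}. For a finite-dimensional unitary representation $(\pi,V)$ of $\Lambda$, let $\lambda_0(\pi)$ be the bottom of the spectrum of the Laplacian on functions $F:\hyp\to V$ satisfying $F(\gamma z)=\pi(\gamma)F(z)$ for $\gamma\in\Lambda$.

\begin{theorem}\label{ttransfer}
Let $\Gamma\le\SL_2(\R)$ be discrete and finitely generated, let $\Lambda\le\Gamma$ have $\delta>\frac12$, let $S\subset\Gamma$ be finite and let $0<\kappa\le1$. Suppose that for every $g\in\Gamma$ and $v\in V$ some $h\in\Lambda\cap gSg^{-1}$ satisfies $\|\pi(h)v-v\|\ge\kappa\|v\|$. Then $\lambda_0(\pi)\ge\lambda_0+\eps$, where $\eps>0$ depends only on $\Gamma$, $S$, $\kappa$ and $\delta$.
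\end{theorem}

From the gap we obtain equidistribution in congruence classes with a power saving, although the main term remains unknown. Let
$$N_\Lambda(T;q,g)=|\{\gamma\in\Lambda:\|\gamma\|\le T,\ \gamma\equiv g \bmod q\}|.$$

\begin{theorem}\label{tcountA}
Let $\Lambda$ be confined in $\Gamma$, with $\delta>\frac12$. There are $q_0$ and $\eps_1>0$ such that, uniformly for all multiples $q$ of $q_0$ and all $g\in G_q$,
$$N_\Lambda(T;q,g)=\frac{|G_{q_0}|}{|G_q|}N_\Lambda(T;q_0,g)+O(T^{2\delta-\eps_1}).$$
\end{theorem}

When $\delta\le\frac12$ the $L^2$ spectrum carries no information. The transfer operators used in \cite{BGS2, OW} would now act on an infinite graph, where their leading eigenvalue need not be isolated. We use a combinatorial argument instead. Fix a smooth $W:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
$$N^W_\Lambda(T;q,g)=\sum_{\gamma\in\Lambda,\ \gamma\equiv g\bmod q}W(\|\gamma\|/T).$$

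\begin{theorem}\label{tcountB}
Let $\Lambda$ be confined in $\Gamma$, and assume that $\Gamma$ has no parabolic elements. There are $q_0$ and $\eta>0$ such that, uniformly for all multiples $q\le T^\eta$ of $q_0$ and all $g\in G_q$,
\begin{equation}\label{ecountB}
N^W_\Lambda(T;q,g)=\frac{|G_{q_0}|}{|G_q|}N^W_\Lambda(T;q_0,g)+O\Big(\frac{N_\Lambda(T)}{|G_q|}e^{-\eta\sqrt{\log T}}\Big).
\end{equation}
Moreover $N_\Lambda(2T)\ll N_\Lambda(T)$ for $T\ge2$.
\end{theorem}

We come to the sieve. Let $f=f_1\cdots f_t$, where the $f_j\in\Z[x_{ij}]$ are irreducible and pairwise non-associate in $\Q[x_{ij}]/(\det-1)$. Let $\pi_{\Lambda,f}(T)$ be the number of $\gamma\in\Lambda$ with $\|\gamma\|\le T$ for which every $|f_j(\gamma)|$ is prime.

\begin{theorem}\label{tsieve}
Let $\Lambda$ be confined in $\Gamma$. Assume that $\delta>\frac12$ or that $\Gamma$ has no parabolic elements. Then
\begin{equation}\label{upper}
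\pi_{\Lambda,f}(T)\ll\frac{N_\Lambda(T)}{(\log T)^t}.
\end{equation}
There is also $r<\infty$ such that for all large $T$
\begin{equation}\label{lower}
|\{\gamma\in\Lambda:\|\gamma\|\le T,\ f(\gamma)\ne0,\ \Omega(f(\gamma))\le r\}|\gg\frac{N_\Lambda(T)}{(\log T)^t},
\end{equation}
where $\Omega$ counts prime factors with multiplicity.
\end{theorem}

For $\Lambda=\Gamma$ one of the two hypotheses always holds, and we recover the sieve bounds of \cite{BGS2}. Once finite generation is dropped, Zariski density alone is not enough.

\begin{theorem}\label{tcounter}
Let $f=x_{11}+x_{22}+3$. There is a Zariski dense subgroup $\Lambda$ of $\SL_2(\Z)$ such that $\pi_{\Lambda,f}(T)\ge N_\Lambda(T)/\log\log T$ for arbitrarily large $T$.
\end{theorem}

These results fall short of the central conjecture of \cite{BGS2}, an asymptotic formula for $\pi_{\Lambda,f}(T)$, of which we prove no new case. The error term in \eqref{ecountB} is weaker than the power saving known for finitely generated groups \cite{OW, MOW}. We also leave open the case where $\Gamma$ has parabolic elements and $\delta(\Lambda)\le\frac12$.

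The proofs rest on one observation: short loops are available all along a typical geodesic, so expansion can be applied locally, without knowing anything about the global geometry. Several of the tools are borrowed. Renormalizing by a positive eigenfunction is standard in the study of amenable coverings \cite{Br, Su, BMP}; see \cite{CDST} for a twisted version under a hypothesis of strong positive recurrence. That a positive density of short loops moves a spectral radius is the theme of \cite{AGV}. Lemma \ref{lpattern} is modelled on Kesten's pattern theorem \cite{Ke}. Lemma \ref{lblock} uses the large dimension of congruence representations as in \cite{SX, Go}, and the separation of a word into independent blocks is related to the decoupling in the appendix to \cite{MOW}.

\section{Confined subgroups and expansion}

Let $\cC$ be the set of subgroups $H\le\Gamma$ such that $\cF$ meets $g^{-1}Hg$ for all $g\in\Gamma$. It is invariant under conjugation by $\Gamma$. It is closed in $\{0,1\}^\Gamma$, hence compact.

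We use the following standard fact. For a non-elementary Fuchsian group, the pairs $(g^+,g^-)$ of attracting and repelling fixed points of hyperbolic elements are dense in the square of the limit set, and the limit set is perfect.

\begin{lemma}\label{lconf}
Every $H\in\cC$ has the same limit set as $\Gamma$. There are finite sets $\Sigma_1,\dots,\Sigma_l\subset\Gamma$, each generating a non-elementary group, such that every $H\in\cC$ contains one of them.
\end{lemma}

\begin{proof}
Let $g\in\Gamma$ be hyperbolic, with $g^-$ fixed by no element of $\cF$. The points $g^+$ arising in this way are dense in the limit set of $\Gamma$. For some $h\in\cF$ we have $g^nhg^{-n}\in H$ for infinitely many $n>0$. Since $hg^{-n}i\to hg^-\ne g^-$, we get $g^nhg^{-n}i\to g^+$. This proves the first assertion.

In particular $H$ is non-elementary, so it contains a finite set generating a non-elementary group. Containing a given finite set is an open condition on $H$, and the second assertion follows by compactness.
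\end{proof}

Let $K(q)$ be the kernel of $\SL_2(\widehat\Z)\to G_q$. A \emph{congruence representation} is a finite-dimensional unitary representation of $\SL_2(\widehat\Z)$ which is trivial on some $K(q)$. The least such $q$ is its \emph{level}.

Let $\Sigma\subset\SL_2(\Z)$ be finite and generate a non-elementary (equivalently, Zariski dense) group. We quote two theorems. By strong approximation \cite{MVW, No}, the closure of $\langle\Sigma\rangle$ in $\SL_2(\widehat\Z)$ is open, so it contains some $K(q_\Sigma)$. By \cite[Theorem 1]{BV}, the Cayley graphs of $\langle\Sigma\rangle\bmod q$, for all $q\ge1$, form a family of expanders. Thus there is $\kappa>0$ such that
\begin{equation}\label{kazhdan}
\max_{s\in\Sigma}\|\pi(s)v-v\|\ge\kappa\|v\|\qquad\text{for all } v,
\end{equation}
whenever $\pi$ is a unitary representation of $\langle\Sigma\rangle\bmod q$ without nonzero fixed vectors. In particular \eqref{kazhdan} holds for every congruence representation without nonzero $K(q_\Sigma)$-fixed vectors.

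Put $U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $L=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The next bound is classical.

\begin{lemma}\label{ldim}
An irreducible congruence representation $\pi$ of level $q$ has dimension $\gg q^{1/2}$.
\end{lemma}

\begin{proof}
Write $\pi$ as a tensor product of representations $\pi_p$ of levels $p^k\,\|\,q$. The kernel of $G_{p^k}\to G_{p^{k-1}}$ is the normal closure of $U^{p^{k-1}}$, so $\pi_p(U)$ has order $p^k$. Hence $\pi(U)$ has an eigenvalue $\zeta$ which is a primitive $q$-th root of unity. Conjugating by diagonal matrices shows that every $\zeta^{a^2}$ with $(a,q)=1$ is an eigenvalue. There are at least $\varphi(q)2^{-\omega(q)-1}\gg q^{1/2}$ of these.
\end{proof}

\section{The spectral gap when $\delta>1/2$}

We normalize integration on the quotient so that
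$$\int_{\Lambda\bs\hyp}\sum_{\gamma\in\Lambda}h(\gamma z)\,d\mu=\int_\hyp h\,d\mu,$$
and likewise for $\Gamma$. The Laplacian $\Delta$ is taken to be nonnegative.

\begin{proof}[Proof of Theorem \ref{ttransfer}]
Let $F$ be smooth, equivariant and compactly supported modulo $\Lambda$, with $\int_{\Lambda\bs\hyp}\|F\|^2=1$. Put
$$E=\int_{\Lambda\bs\hyp}\|\nabla F\|^2,\qquad \beta=\tfrac14-\lambda_0=(\delta-\tfrac12)^2.$$
Let $Y$ be the $r$-neighbourhood of the orbit $\Gamma i$, with $r$ to be chosen, and let $M=\int_{\Lambda\bs Y}\|F\|^2$. We give two lower bounds for $E$, one useful when $M$ is small and the other when it is not.

By Lax and Phillips \cite{LP}, the spectrum of $\Gamma\bs\hyp$ in $[0,\frac14)$ consists of finitely many eigenvalues of finite multiplicity. The corresponding projection $P$ has finite rank, so we can choose $r=r(\Gamma,\delta)$ with $\|P(1-1_Y)\|^2\le\beta$. Consider the $\Gamma$-invariant function
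$$h(z)=\Big(\sum_{g\in\Lambda\bs\Gamma}\|F(gz)\|^2\Big)^{1/2}.$$
In $L^2(\Gamma\bs\hyp)$ it satisfies $\|h\|=1$, $\|1_Yh\|^2=M$ and, by Cauchy--Schwarz, $\|\nabla h\|^2\le E$. Hence $\|Ph\|^2\le2M+2\beta$, and
\begin{equation}\label{first}
E\ge\tfrac14(1-\|Ph\|^2)\ge\lambda_0+\tfrac12(\beta-M).
\end{equation}

Patterson's construction \cite{Pa, Su} applies to any non-elementary Fuchsian group. It gives a positive $\Lambda$-invariant function $\phi$ with $\Delta\phi=\lambda_0\phi$, which need not be square integrable. Since $\phi$ is an integral of $\delta$-th powers of Poisson kernels, we have
\begin{equation}\label{harnack}
\phi(z)\le e^{d(z,z')}\phi(z').
\end{equation}
Write $F=\phi u$. Integration by parts gives
\begin{equation}\label{ground}
E-\lambda_0=\int_{\Lambda\bs\hyp}\phi^2\|\nabla u\|^2 .
\end{equation}

Let $R=r+\max_{s\in S}d(i,si)$. Fix $g\in\Gamma$, and let $B\subset B'$ be the balls in $\hyp$ of radii $r$ and $R$ about $gi$. Let $v$ be the mean of $u$ over $B'$, and put $D=\int_{B'}\|\nabla u\|^2$. In what follows the implied constants depend only on $r$ and $R$. The Poincar\'e inequality, applied to each coordinate of $u$, gives $\int_{B'}\|u-v\|^2\ll D$.

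If $\gamma=gsg^{-1}\in\Lambda$ with $s\in S$, then $\gamma B\subset B'$, so
$$\int_B\|\pi(\gamma)u-v\|^2=\int_{\gamma B}\|u-v\|^2\ll D.$$
Also $\int_B\|\pi(\gamma)u-\pi(\gamma)v\|^2\ll D$. Therefore $\|\pi(\gamma)v-v\|^2\ll D$. The hypothesis now gives $\kappa^2\|v\|^2\ll D$, and so $\kappa^2\int_B\|u\|^2\ll D$. By \eqref{harnack},
$$\kappa^2\int_B\|F\|^2\ll\int_{B'}\phi^2\|\nabla u\|^2 .$$

Sum this over $g\in\Lambda\bs\Gamma$. The left sides add up to at least $\kappa^2M$. A point of $\hyp$ lies within distance $R$ of $gi$ for at most $|\{g'\in\Gamma:d(i,g'i)\le2R\}|$ elements $g\in\Gamma$. So \eqref{ground} yields
\begin{equation}\label{second}
E\ge\lambda_0+c\kappa^2M,\qquad c=c(\Gamma,S,\delta)>0.
\end{equation}
Use \eqref{first} if $M\le\beta/2$, and \eqref{second} otherwise. The theorem follows with $\eps=\beta\min(\frac14,\frac12c\kappa^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tgap}]
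Take the sets $\Sigma_j$ of Lemma \ref{lconf}. Let $S$ be their union and let $q_0$ be the product of the $q_{\Sigma_j}$. Let $\pi$ be a congruence representation without nonzero $K(q_0)$-fixed vectors. For $g\in\Gamma$, the group $g^{-1}\Lambda g$ contains some $\Sigma_j$. Applying \eqref{kazhdan} to the vector $\pi(g)^{-1}v$ verifies the hypothesis of Theorem \ref{ttransfer}. Hence
\begin{equation}\label{twistedgap}
\lambda_0(\pi)\ge\lambda_0+\eps .
\end{equation}

Functions on $X(q)$ are the same as equivariant functions with values in $L^2(\Lambda/\Lambda(q))$, and this space embeds in $L^2(G_q)$ by extension by zero. The closure of $\Lambda$ contains $K(q_0)$. So in both cases of the theorem the new functions take values orthogonal to the $K(q_0)$-fixed vectors, and \eqref{twistedgap} applies.

Now let $\Lambda$ be normal. Since closures of non-elementary subgroups are open, there is a finite $S\subset\Lambda$ generating a non-elementary group with the same closure as $\Lambda$. Then \eqref{kazhdan} holds for $S$ and the mean zero functions on $\Lambda/\Lambda(q)$, for every $q$. It holds for $gSg^{-1}$ with the same constant, because conjugation by $g\in\Gamma$ is an automorphism of $\Lambda/\Lambda(q)$. Theorem \ref{ttransfer} completes the proof.
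\end{proof}

The proof of Theorem \ref{ttransfer} is unchanged in $\hyp^3$, for $\Gamma$ geometrically finite and $\delta>1$, once $\frac14$ is replaced by $1$ and $\lambda_0$ by $\delta(2-\delta)$. This supplies the finitely generated groups that are excluded from Theorem 2.1 of \cite{BGS2} by its hypothesis of geometric finiteness.

\begin{theorem}
Let $\Lambda\le\SL_2(\Z[i])$ be finitely generated and not geometrically finite. There are $\eps>0$ and a nonzero ideal $\mathfrak a_0$ such that, for every square-free ideal $\mathfrak a$ prime to $\mathfrak a_0$, the new spectrum of $\Lambda(\mathfrak a)\bs\hyp^3$ over $\Lambda\bs\hyp^3$ lies in $[\eps,\infty)$.
\end{theorem}

\begin{proof}
Let $\Gamma=\SL_2(\Z[i])$. By tameness \cite{Ag, CG} and the covering theorem \cite{Ca}, $\Lambda$ has a subgroup $\Lambda'$ of finite index which is normal, with quotient $\Z$, in a subgroup of finite index of $\Gamma$. Thus $\delta=2$ and $\lambda_0=0$. The group $\Lambda'$ is finitely generated, is Zariski dense in $\SL_2(\mathbb C)$ viewed as a real group, and has finitely many $\Gamma$-conjugates. Take generating sets of these conjugates as the $\Sigma_j$. By Varj\'u \cite{Va}, each $\Sigma_j$ gives expander Cayley graphs of $\SL_2(\Z[i]/\mathfrak a)$ for square-free $\mathfrak a$ prime to a fixed ideal. Now argue as for \eqref{twistedgap}.
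\end{proof}

\section{Counting lattice points when $\delta>1/2$}

We prove Theorem \ref{tcountA}. Let $\pi$ be the orthogonal complement of the $K(q_0)$-fixed vectors in $L^2(G_q)$, with counting measure. Let $v,v'$ be the projections to this space of the point masses at $1$ and $g$. Then $\|v\|,\|v'\|\le1$ and
$$\langle\pi(\gamma)v,v'\rangle=1_{\gamma\equiv g\,(q)}-\frac{|G_{q_0}|}{|G_q|}1_{\gamma\equiv g\,(q_0)}.$$
Since $\|\gamma\|^2=2\cosh d(i,\gamma i)$, we must bound the sum of this matrix coefficient over $d(i,\gamma i)\le R$, where $2\cosh R=T^2$.

For $0<\rho\le1$ let $\psi_\rho$ be the indicator function of the ball of radius $\rho$ about $i$, divided by its area. Put
$$P^\rho_v(z)=\sum_{\gamma\in\Lambda}\psi_\rho(\gamma^{-1}z)\pi(\gamma)v .$$
Then $\|P^\rho_v\|\ll\rho^{-1}$. Convolution with a radial function $k$ is the operator $h_k(\Delta)$, where
$$h_k(s(1-s))=2\pi\int_0^\infty k(r)\,\omega_s(r)\sinh r\,dr$$
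and $\omega_s(r)$ is the mean of $y^s$ on the circle of radius $r$ about $i$. Unfolding gives
\begin{equation}\label{unfold}
\sum_{\gamma\in\Lambda}k_\rho(\gamma)\langle\pi(\gamma)v,v'\rangle=\langle h_k(\Delta)P^\rho_v,P^\rho_{v'}\rangle,
\end{equation}
where $k_\rho(\gamma)=\iint\psi_\rho(z)\psi_\rho(z')k(d(z,\gamma z'))\,d\mu(z)\,d\mu(z')$.

Let $\Pi$ be the spectral projection to $[0,\frac14]$. Radial convolutions commute, so $h_{\psi_1}(\Delta)P^\rho_v=h_{\psi_\rho}(\Delta)P^1_v$. On $[0,\frac14]$ we have $h_{\psi_1}\ge e^{-1}$ and $|h_{\psi_\rho}|\le1$. Therefore $\|\Pi P^\rho_v\|\ll1$.

The function $\omega_s(r)$ is positive and increasing in $s\in[\frac12,1]$. Moreover
$$\omega_\sigma(r)\ll_\sigma e^{-(1-\sigma)r}\quad(\sigma>\tfrac12),\qquad |\omega_{1/2+it}(r)|\ll(1+r)e^{-r/2}.$$
By \eqref{twistedgap} there is $\sigma\in(\frac12,\delta)$, independent of $q$, with $\lambda_0(\pi)\ge\sigma(1-\sigma)$. Take $k=1_{[0,R]}$ and split the right side of \eqref{unfold} using $\Pi$ and $1-\Pi$. We find that it is
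$$\ll e^{\sigma R}+\rho^{-2}Re^{R/2}.$$

It remains to remove the smoothing. We have $k_\rho(\gamma)=k(d(i,\gamma i))$ unless $|d(i,\gamma i)-R|\le2\rho$. For such $\gamma$ we have $k'_\rho(\gamma)=1$, where $k'=1_{[R-4\rho,R+4\rho]}$. Apply the same argument to $k'$ and the trivial representation, with $\delta$ in place of $\sigma$. It shows that the number of these $\gamma$ is
$$\ll\rho e^{\delta R}+\rho^{-2}Re^{R/2}.$$
Choosing $\rho=e^{-(\delta-1/2)R/3}$ and recalling that $e^R\asymp T^2$, we obtain Theorem \ref{tcountA}.

\section{Positive words and slots}

In this section and the next, $\Lambda$ is confined in $\Gamma$ and $\Gamma$ has no parabolic elements. Inequalities between matrices are meant entrywise.

The matrices in $\SL_2(\Z)$ with nonnegative entries form the free monoid on $U$ and $L$. Every word is $\ge I$, and a word involving both letters is strictly positive. By inspecting signs one sees that each $\gamma\in\SL_2(\Z)$ other than a power of $J$ is uniquely of the form
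$$\gamma=J^awJ^b,\qquad 0\le a\le3,\quad 0\le b\le1,\quad w\text{ a nonempty word},$$
and then $\|\gamma\|=\|w\|$. If $\gamma\in\Lambda$ we call $w$, with the pair $(a,b)$ attached, a \emph{word of $\Lambda$}. The four powers of $J$ are ignored from now on. For a prefix $u$ of $w$ put
$$\Lambda_u=(J^au)^{-1}\Lambda(J^au),\qquad \Gamma_u=(J^au)^{-1}\Gamma(J^au).$$
If $x$ is a word lying in $\Lambda_u$, then $uxv$ is a word of $\Lambda$ if and only if $uv$ is, and $\Lambda_{uxy}=\Lambda_{uy}$ for every word $y$.

\begin{lemma}\label{lloops}
There are $n_0$ and finitely many pairs $(A_j,B_j)$ of strictly positive words, all of the same length, each pair freely generating a free group, with the following properties. For every word $w$ of $\Lambda$:
\begin{enumerate}
\item any $n_0$ consecutive letters of $w$ form a strictly positive matrix, so that the length $|w|$ is $\asymp\log\|w\|$;
\item if $u$ is a prefix with $n_0\le|u|\le|w|-n_0$, then $\Lambda_u$ contains one of the pairs $(A_j,B_j)$.
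\end{enumerate}
\end{lemma}

\begin{proof}
The group ${\rm PSL}_2(\Z)$ acts simply transitively on the oriented edges of the tree dual to the Farey tessellation. Let $e$ be the edge crossing the imaginary axis from left to right. Then $J$ reverses $e$, and $Ue$ and $Le$ are its two continuations. So the edges $J^aue$ form the reduced path between the unoriented edges $e$ and $\gamma e$. This path lies in the subtree spanned by $\Gamma e$, which is finite modulo $\Gamma$ because $\Gamma$ is finitely generated. Hence only finitely many cosets $\Gamma J^au$ occur. Let $n_0$ be their number.

Among $n_0+1$ consecutive prefixes there are two, $u'$ and $u'x$, in the same coset, and then $x\in\Gamma_{u'}$. As $\Gamma$ has no parabolic elements, $x$ involves both letters. This gives the first claim in (1). The second follows since a product of $k$ strictly positive integer matrices has all entries at least $2^{k-1}$.

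Such an $x$ is hyperbolic, with $x^-<0<x^+$. Let $u$ be as in (2). There is such a factor $x$ after $u$, say with $u'=uy$. Then $yxy^{-1}\in\Gamma_u$ fixes the point $yx^+>0$. There is another before $u$, say $u=u'xy$. Then $y^{-1}xy\in\Gamma_u$ fixes $y^{-1}x^-<0$. So the limit set of $\Gamma_u$ meets both open half-lines.

Let $\tau$ be a fixed representative of the coset $\Gamma J^au$. Then $\Lambda_u$ belongs to the compact space $\tau^{-1}\cC\tau$. By Lemma \ref{lconf}, every $H$ in this space has the same limit set as $\Gamma_u$. It therefore contains two hyperbolic elements $h$ with $h^-<0<h^+$, having no common fixed point. High even powers of these are strictly positive matrices and freely generate a free group. By compactness, and because there are finitely many $\tau$, finitely many such pairs suffice. Passing to further powers makes all the lengths equal.
\end{proof}

Let $\cA_j=\{A_jA_j,\,A_jB_j,\,B_jA_j\}$. The set $\cA_j^{-1}\cA_j$ contains the non-commuting elements $A_j^{-1}B_j$ and $A_j^{-2}B_jA_j$ of a free group, so it generates a non-elementary group. For any unitary representation $\sigma$ we have
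$$\Big\|\avg_{x\in\cA_j}\sigma(x)\xi\Big\|^2=\|\xi\|^2-\frac12\avg_{x,y\in\cA_j}\|\sigma(x^{-1}y)\xi-\xi\|^2 .$$
So by \eqref{kazhdan} there are $q_*$ and $\kappa>0$ such that
\begin{equation}\label{contract}
\Big\|\avg_{x\in\cA_j}\sigma(x)\Big\|\le e^{-\kappa}
\end{equation}
for all $j$ and all congruence representations $\sigma$ without nonzero $K(q_*)$-fixed vectors.

Let $n\ge1$ be a parameter. The set $\cA_j^n$ of $n$-fold products consists of $3^n$ words of a common length $\ell$, with norms at most $e^{O(n)}$. By the pigeonhole principle there is $S_j\subset\cA_j^n$ whose norms lie within a factor $2$ of each other, with
\begin{equation}\label{dense}
|S_j|\ge3^n/(C_1n).
\end{equation}
The first and last factors of a word in $\cA_j^n$ come from a finite set of strictly positive matrices, so all its entries are comparable to its norm. Hence
\begin{equation}\label{compare}
s\le C_0s'\qquad\text{for } s,s'\in S_j .
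\end{equation}
The constants $C_0,C_1\ge1$ do not depend on $n$.

For a prefix $u$, let $j(u)$ be the least $j$ with $A_j,B_j\in\Lambda_u$, if there is one. Cut a word of $\Lambda$, starting from the left, into \emph{cells} of length $\ell$ and a shorter remainder. The cell following the prefix $u$ is a \emph{slot} if $j(u)$ is defined and the cell belongs to $S_{j(u)}$.

We may delete a slot, replace it by another element of the same $S_j$, or insert an element of $S_{j(u)}$ at a cell boundary $u$. Each operation gives a word of $\Lambda$. It leaves the other cells, and the groups $\Lambda_u$ attached to them, unchanged. In particular it neither creates nor destroys any other slot.

\begin{lemma}\label{lpattern}
For each $n$ there is $c>0$ such that only $O(T^{2\delta-c})$ words of $\Lambda$ have norm at most $T$ and fewer than $c\log T$ slots.
\end{lemma}

\begin{proof}
By \eqref{roblin} we may discard the words of norm below $T^{1/2}$. Let $\theta>0$ be small, and let $\mathcal B$ be the set of remaining words having at most $k=\lfloor\theta\log T\rfloor$ slots. By Lemma \ref{lloops}, each of them has at least $c_1\log T$ cell boundaries $u$ as in (2). Choose $k$ of these boundaries and insert a fixed element of $S_{j(u)}$ at each. There are at least $(c_1/\theta)^k$ choices.

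An inserted word $x$ is followed by a strictly positive word $y$ of length $n_0$, and $xy\le Cy$ with $C=C(n)$. So each insertion multiplies the norm by at most $C$. The resulting word has at most $2k$ slots. The original word and the chosen boundaries are determined by saying which of these slots were inserted. Therefore
$$|\mathcal B|\,(c_1/\theta)^k\le4^kN_\Lambda(C^kT)\le(4C^2)^k\,T^{2\delta+o(1)}.$$
With $\theta=c_1/(8C^2)$ we get $|\mathcal B|\le2^{-k}T^{2\delta+o(1)}$, as required.
\end{proof}

\begin{lemma}\label{ldouble}
There is $\alpha$ such that $N_\Lambda(YT)\ll Y^\alpha N_\Lambda(T)$ for all $Y\ge1$ and $T\ge2$.
\end{lemma}

\begin{proof}
It suffices to treat $Y=2$ and large $T$. Take $n=1$. By Lemma \ref{lpattern} and \eqref{roblin}, at least $\frac12N_\Lambda(2T)$ words of norm at most $2T$ have $c\log T$ or more slots. Every slot is $\ge2I$, so deleting one leaves a word of norm at most $T$. That word has length $O(\log T)$, so it arises from $O(\log T)$ deletions. Hence $N_\Lambda(2T)\log T\ll N_\Lambda(T)\log T$.
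\end{proof}

\section{Proof of Theorem \ref{tcountB}}

Put $C_2=C_0^\alpha$, and now fix $n$ so large that
$$\log(C_1C_2n)\le\kappa n/20 .$$
Let $\pi$ be an irreducible congruence representation of dimension $d$, and let $m=\lceil\log d/(\kappa n)\rceil$. There is $d_0\ge3$ such that for $d\ge d_0$
\begin{equation}\label{choice}
(C_1n)^m(|G_{q_*}|+1)\le d^{1/2},\qquad C_2^m\le d^{1/8}.
\end{equation}

A \emph{block} is a set of words of the form
$$X=S_{j_1}h_1S_{j_2}h_2\cdots h_{m-1}S_{j_m},$$
with fixed words $h_1,\dots,h_{m-1}$. The point of the next lemma is that the weights are arbitrary.

\begin{lemma}\label{lblock}
If $d\ge d_0$, $X$ is a block and $|\chi(x)|\le1$ for $x\in X$, then
$$\Big\|\avg_{x\in X}\chi(x)\pi(x)\Big\|\le d^{-1/4}.$$
\end{lemma}

\begin{proof}
Let $\xi,\xi'$ be unit vectors. Let $X'\supset X$ be obtained by replacing each $S_j$ by $\cA_j^n$, and put $\sigma=\pi\otimes\bar\pi$. By Cauchy--Schwarz, positivity and \eqref{dense},
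\begin{align*}
\Big|\avg_{x\in X}\chi(x)\langle\pi(x)\xi,\xi'\rangle\Big|^2&\le(C_1n)^m\avg_{x\in X'}|\langle\pi(x)\xi,\xi'\rangle|^2\\
&=(C_1n)^m\avg_{x\in X'}\langle\sigma(x)(\xi\otimes\bar\xi),\xi'\otimes\bar\xi'\rangle .
\end{align*}
Let $P$ be the projection to the $K(q_*)$-fixed vectors of $\sigma$. It commutes with $\sigma$. By Schur orthogonality,
$$\|P(\xi\otimes\bar\xi)\|^2=\avg_{g\in K(q_*)}|\langle\pi(g)\xi,\xi\rangle|^2\le|G_{q_*}|/d,$$
and likewise for $\xi'$. So the range of $P$ contributes at most $|G_{q_*}|/d$ to the last average over $X'$.

On the kernel of $P$, the average of $\sigma(x)$ over $X'$ is a product of unitary operators and of $nm$ operators satisfying \eqref{contract}. Its norm is at most $e^{-\kappa nm}\le1/d$. The lemma follows from \eqref{choice}.
\end{proof}

\begin{prop}\label{ptwist}
There is $\eta>0$ such that, for every irreducible congruence representation $\pi$ of dimension $d$ with $d_0\le d\le T^\eta$,
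$$\Big\|\sum_{\gamma\in\Lambda}W(\|\gamma\|/T)\,\pi(\gamma)\Big\|\ll N_\Lambda(T)\,d^{-10}e^{-\eta\sqrt{\log T}}.$$
\end{prop}

\begin{proof}
We may assume that $T$ is large. Put
$$Z=d^{10}e^{2\eta\sqrt{\log T}},\qquad k=\Big\lceil\frac{8\log Z}{\log d}\Big\rceil,\qquad D=\lceil\log Z\rceil .$$
It suffices to prove the bound $O(N_\Lambda(T)Z^{-1}\log T)$. We have $Z\le T^{11\eta}$ and
$$k(m+D)\ll\frac{(\log Z)^2}{\log d}\ll\eta\log T .$$
So if $\eta$ is small, Lemma \ref{lpattern} and \eqref{roblin} show that the words with fewer than $k(m+D)$ slots contribute $O(N_\Lambda(T)/Z)$.

In any other word, call the first $m$ slots active, the next $D$ inactive, the next $m$ active, and so on until there are $km$ active slots. Two words are equivalent if one is obtained from the other by replacing active slots. Each equivalence class has a fixed pair $(a,b)$ and is of the form
$$\mathcal Q=g_0X_1g_1X_2\cdots g_{k-1}X_kg_k .$$
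Here the $X_i$ are blocks, the $g_i$ are fixed words, and each of $g_1,\dots,g_{k-1}$ contains $D$ slots.

We next separate the variables in the norm. Let $g=(g_{\mu\nu})$ be one of $g_1,\dots,g_{k-1}$. All its entries are at least $2^{D-1}$. Replacing $g_{22}$ by $g_{12}g_{21}/g_{11}$ gives a positive matrix $\tilde g$ of rank one. Since $\det g=1$,
$$\tilde g\le g\le(1+4^{1-D})\tilde g .$$
For $w=g_0x_1g_1\cdots x_kg_k\in\mathcal Q$ put $\tilde w=g_0x_1\tilde g_1x_2\cdots\tilde g_{k-1}x_kg_k$. Then
\begin{equation}\label{approx}
0\le\log\|w\|-\log\|\tilde w\|\le k4^{1-D}\ll1/Z .
\end{equation}
Writing each $\tilde g_i$ as a column times a row shows that
$$\|\tilde w\|=\tau_1(x_1)\cdots\tau_k(x_k)$$
for some positive functions $\tau_i$ on $X_i$. By \eqref{approx} and Lemma \ref{ldouble}, replacing $W(\|w\|/T)$ by $W(\|\tilde w\|/T)$ for all $w$ costs $O(N_\Lambda(T)/Z)$ in total.

Let $\Phi$ be a smooth function equal to $W(e^y/T)$ for $y\ge-1$ and to $0$ for $y\le-2$, with a cutoff independent of $T$. Then $\Phi(y)=\int\widehat\Phi(t)e^{ity}\,dt$ with $\|\widehat\Phi\|_1\ll\log T$, and
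$$\sum_{w\in\mathcal Q}W(\|\tilde w\|/T)\pi(w)=\int\widehat\Phi(t)\,\pi(g_0)\prod_{\nu=1}^k\Big(\sum_{x\in X_\nu}\tau_\nu(x)^{it}\pi(x)\pi(g_\nu)\Big)dt .$$
By Lemma \ref{lblock} this has norm $O(|\mathcal Q|\,d^{-k/4}\log T)$. The factors $\pi(J^a)$ and $\pi(J^b)$ do not affect the bound.

A class contributes only if it contains a word of norm at most $4T$. By \eqref{compare}, all its words then have norm at most $4C_0^{km}T$. By Lemma \ref{ldouble} and \eqref{choice}, the contributing classes have total size
$$\le N_\Lambda(4C_0^{km}T)\ll C_2^{km}N_\Lambda(T)\le d^{k/8}N_\Lambda(T).$$
Their total contribution is therefore $O(N_\Lambda(T)\,d^{-k/8}\log T)$. Since $d^{k/8}\ge Z$, the proof is complete.
\end{proof}

By Lemma \ref{ldim} there is $q_0$ such that every irreducible congruence representation of dimension less than $d_0$ factors through $G_{q_0}$. For $q_0\mid q$ expand
$$1_{\gamma\equiv g\,(q)}=\frac1{|G_q|}\sum_\pi\dim\pi\cdot{\rm tr}\,\pi(g^{-1}\gamma),$$
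where $\pi$ runs over the irreducible representations of $G_q$. Those which factor through $G_{q_0}$ give the main term of \eqref{ecountB}. The others satisfy $d_0\le\dim\pi\le q^{3/2}$, so Proposition \ref{ptwist} applies to them when $q\le T^{\eta/2}$. They contribute
$$\ll\frac{N_\Lambda(T)}{|G_q|}e^{-\eta\sqrt{\log T}}\sum_\pi(\dim\pi)^{2-10}.$$
Group the representations by their level $q'$. By Lemma \ref{ldim} the last sum is $\ll\sum_{q'}|G_{q'}|\,q'^{-5}\ll1$. This proves \eqref{ecountB}, with $\eta/2$ in place of $\eta$. The last assertion of Theorem \ref{tcountB} is Lemma \ref{ldouble}.

\section{Proof of Theorem \ref{tsieve}}

\subsection{The fundamental lemma}
We use the following form of \cite[Theorem 6.9]{FI}. Let $(a_n)$ be a finite nonnegative sequence and let $q_1\ge1$. Suppose that for square-free $d$ prime to $q_1$
$$\sum_{d\mid n}a_n=\beta(d)X+r_d,$$
where $\beta$ is multiplicative, $0\le\beta(p)\le\frac12$, and
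\begin{equation}\label{dimension}
\sum_{p\le z,\ p\nmid q_1}\beta(p)\log p=t\log z+O(1).
\end{equation}
Let $\mathcal S$ be the sum of $a_n$ over those $n$ having no prime factor $p<z$ with $p\nmid q_1$. Then there is $s\ge2$, depending only on $\beta$, such that
\begin{equation}\label{fund}
|\mathcal S-XV(z)|\le\tfrac12XV(z)+\sum_{d\le z^s}|r_d|,
\end{equation}
where $V(z)=\prod_{p<z,\ p\nmid q_1}(1-\beta(p))\asymp(\log z)^{-t}$.

\subsection{Sifting the group}
If $\delta>\frac12$, let $W$ now stand for $1_{[0,1]}$. Theorem \ref{tcountA} and \eqref{roblin} then give \eqref{ecountB} for small $\eta$. So \eqref{ecountB} is available in both cases, and in both the total weight $\sum_\gamma W(\|\gamma\|/T)$ is $\asymp N_\Lambda(T)$.

For square-free $d$ let $\beta(d)$ be the proportion of $G_d$ on which $f$ vanishes. It is multiplicative. The geometric components of $\{f_j=0\}$ in $\SL_2$ form one Galois orbit; let $k_j$ be the field of definition of one of them. By the Lang--Weil estimate,
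$$\beta(p)=\frac{n_1(p)+\dots+n_t(p)}p+O(p^{-3/2}),$$
where $n_j(p)$ is the number of primes of degree one of $k_j$ above $p$. So \eqref{dimension} follows from the prime ideal theorem, and $\beta(p)\le\frac12$ for $p>p_0$.

In each class of $G_{q_0}$ choose $g\in\SL_2(\Z)$ with $f(g)\ne0$, and call these elements \emph{distinguished}. Let $q_1=(q_0\prod_{p\le p_0}p)^K$, with $K$ so large that no $p^K$ divides $f(g)$ for a distinguished $g$. If $\gamma\equiv g\bmod q_1$ with $g$ distinguished, then every prime $p\mid q_1$ divides $f(\gamma)$ fewer than $K$ times.

Fix any $g\in G_{q_1}$. Let $a_n$ be the sum of $W(\|\gamma\|/T)$ over $\gamma\in\Lambda$ with $\gamma\equiv g\bmod q_1$ and $|f(\gamma)|=n$. Apply \eqref{ecountB} with $q=q_1d$ and sum over the $\beta(d)|G_d|$ relevant classes. For $d\le T^{\eta/2}$ and large $T$ we get
$$X=\frac{|G_{q_0}|}{|G_{q_1}|}N^W_\Lambda(T;q_0,g),\qquad r_d\ll\beta(d)N_\Lambda(T)e^{-\eta\sqrt{\log T}}.$$
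Take $z=T^{\eta/(2s)}$. Since $\sum_{d\le T}\beta(d)\le\prod_{p\le T}(1+\beta(p))\ll(\log T)^t$, the remainder in \eqref{fund} is $o(N_\Lambda(T)(\log T)^{-t})$.

To prove \eqref{upper}, sum \eqref{fund} over all $g\in G_{q_1}$. This bounds the number of $\gamma$ for which all the $|f_j(\gamma)|$ are primes exceeding $z$. The elements with $|f_j(\gamma)|\le z$ for some $j$ lie in $O(zp^2)$ classes modulo a prime $p\asymp z^2$. By \eqref{ecountB} there are $O(N_\Lambda(T)/z)$ of them, which is negligible.

To prove \eqref{lower}, choose the distinguished $g$ for which $X$ is largest, so that $X\gg N_\Lambda(T)$. Then \eqref{fund} gives $\mathcal S\gg N_\Lambda(T)(\log T)^{-t}$. For each $\gamma$ counted by $\mathcal S$ we have $0<|f(\gamma)|\ll T^{\deg f}$. The primes dividing $q_1$ occur in $f(\gamma)$ boundedly often, and all its other prime factors are at least $z$. So $\Omega(f(\gamma))$ is bounded. When $W$ is smooth these elements have norm at most $2T$, and we finish by replacing $T$ with $T/2$ and using Lemma \ref{ldouble}.

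\section{Proof of Theorem \ref{tcounter}}

For a point $z=x+iy$ in the orbit $\SL_2(\Z)i$, the half-turn about $z$ is
$$\sigma_z=\frac1y\begin{pmatrix}x&-|z|^2\\1&-x\end{pmatrix}\in\SL_2(\Z).$$
It satisfies $f(\sigma_z)=3$, and $\|\sigma_z\|\le2/y$ if $|z|\le1$. We construct a group in which half-turns make up a large part of certain balls.

Fix exponents $\frac14\le\kappa_1<\theta_1<\kappa_2<\theta_2<\dots<\frac12$, and let $I_j=[4^{-j},2\cdot4^{-j}]$. We choose numbers $T_j\ge T_{j-1}^2$ successively, each sufficiently large. Implied constants with subscript $j$ may depend on the choices made before stage $j$, but not on $T_j$ or later choices.

By the equidistribution of long closed horocycles, there are $\gg_jT_j$ orbit points with $x\in I_j$ and $1/T_j\le y\le2/T_j$. Orbit points are uniformly separated in $\hyp$. So we can select a set $Z_j$ of $\gg_jT_j^{\kappa_j}$ of them whose real parts are $T_j^{-\kappa_j}$-separated. Let $\Lambda$ be generated by the $\sigma_z$ with $z\in Z=\bigcup_jZ_j$.

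For distinct $z,z'\in Z$ put $\rho(z,z')=|x-x'|/(2y)$. If $T_j$ is large, then for all $z'\in Z$ and $z\in Z_j\setminus\{z'\}$,
\begin{equation}\label{rho}
\rho(z,z')\ge\tfrac14T_j^{1/2}\ge2,\qquad\sum_{z\in Z_j\setminus\{z'\}}\rho(z,z')^{-\theta_j}\le2^{-j-1},
\end{equation}
since the sum is $O_j(T_j^{\kappa_j-\theta_j})$.

Every element of $\Lambda$ other than $\pm I$ is $\pm\sigma_{z_1}\cdots\sigma_{z_k}$ with $z_\nu\ne z_{\nu+1}$. Put $\xi_\nu=\sigma_{z_\nu}\cdots\sigma_{z_k}\infty$. Since $\sigma_z\xi=x-y^2/(\xi-x)$, descending induction gives $|\xi_\nu-x_\nu|\le y_\nu$ and $|\xi_{\nu+1}-x_\nu|\ge\frac12|x_{\nu+1}-x_\nu|$. The lower left entry of the product is $y_k^{-1}\prod_{\nu<k}(\xi_{\nu+1}-x_\nu)/y_\nu$. Hence
\begin{equation}\label{pingpong}
\|\sigma_{z_1}\cdots\sigma_{z_k}\|\ge y_k^{-1}\prod_{\nu<k}\rho(z_\nu,z_{\nu+1}).
\end{equation}
In particular $\Lambda/\{\pm I\}$ is a free product of infinitely many groups of order two, so $\Lambda$ is Zariski dense.

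We count the elements of norm at most $2T_j$, for $j\ge2$. By \eqref{rho} and \eqref{pingpong}, the sum of $\|\gamma\|^{-\theta_{j-1}}$ over the products using only $Z_1,\dots,Z_{j-1}$ converges. So there are $O_j(T_j^{\theta_{j-1}})$ such elements.

In any other product, consider the last letter lying in some $Z_{j'}$ with $j'\ge j$. It contributes a factor $\gg_jT_{j'}$ to \eqref{pingpong}. A second such letter would contribute at least $\frac14T_j^{1/2}$, and every remaining letter contributes at least $2$. So, for large $T_j$, a product of norm at most $2T_j$ consists of one letter from $Z_j$ and $O_j(1)$ letters from earlier stages.

Altogether $N_\Lambda(2T_j)\ll_j|Z_j|\le\pi_{\Lambda,f}(2T_j)$. Taking $T_j$ so large that $\log\log T_j$ exceeds the implied constant proves Theorem \ref{tcounter}.

\end{document}
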